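\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\ord}{ord}

\title[The failure of Olson's bound]{A sharp threshold\\ for the failure of Olson's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
The classical lower bound for the Davenport constant of a finite abelian group $G$ comes from triangular sequences. We determine exactly, for the high powers of any given group $G$, how many terms of a triangular sequence must be given up before a longer zero-sum-free sequence can be built on the rest. The answer is an explicit number $q(G)$; for $G=C_n$ with $n$ not a prime power, it is the largest prime power dividing $n$. If fewer terms are given up, Olson's bound holds in every rank. If $q(G)$ terms are given up, the bound fails by an amount linear in the rank, and the zero-sum subsequences can follow any prescribed pattern.
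\end{abstract}

\maketitle

\section{Background and motivation}

A sequence over an abelian group $G$ is \emph{zero-sum-free} if none of its nonempty subsequences sums to zero. For finite $G$, the largest length of such a sequence is denoted $\dd(G)$, and $\dd(G)+1$ is the Davenport constant. If $1<n_1\mid\dotsb\mid n_r$ are the invariant factors of $G$, then
$$ \dd(G)\ge\dd^*(G):=(n_1-1)+\dotsb+(n_r-1). $$
Olson~\cite{O} and, independently, Kruyswijk proved that equality holds for $p$-groups and for groups of rank at most two. We refer to the estimate $|\alpha|\le\dd^*(G)$ for the length of a zero-sum-free sequence $\alpha$ as \emph{Olson's bound}.

The bound is not universally true. Baayen found that it fails in $C_2^4\oplus C_6$ (see~\cite{vEB}), and Geroldinger and Schneider~\cite{GS} gave examples of rank four. Wang~\cite{Wa} showed that $\dd(G)-\dd^*(G)$ is unbounded in every fixed rank $r\ge5$. For the groups $C_n^r$ the bound was conjectured by van Emde Boas and Kruyswijk~\cite{vEBK} in 1969, and Girard~\cite{Gi} confirmed it asymptotically as $n\to\infty$. Very recently Gao, Geroldinger, Wang, and Zeng~\cite{GGWZ} disproved the conjecture for every $n$ which is not a prime power and every $r\ge18n$. They also proved it when $n$ is sufficiently large in terms of $r$.

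A parallel line of work shows that long zero-sum-free sequences resemble the obvious examples. In cyclic groups this is the theorem of Savchev and Chen~\cite{SC} and Yuan~\cite{Y}. In arbitrary abelian groups, Lev~\cite{L} showed that a zero-sum-free sequence with few subsequence sums is governed by a long progression of multiples of one of its terms.

In higher rank the obvious examples are the following. Let $e_1,\dotsc,e_r$ be a basis of $G$ whose orders are the invariant factors, listed in any order. Call a sequence \emph{triangular} if, for some such basis, it consists of $\ord(e_j)-1$ terms from the coset
$$ e_j+\langle e_1,\dotsc,e_{j-1}\rangle $$
for each $j\in[1,r]$. These terms, which need not be equal to each other, form the $j$th \emph{row}. A triangular sequence has length $\dd^*(G)$, and it is zero-sum-free, as one sees by looking at the highest row that a subsequence meets. The same cosets are used in the proof of the positive result of~\cite{GGWZ}.

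This raises a basic question. If $t$ terms are deleted from a triangular sequence, can more than $t$ terms be put back without creating a zero-sum subsequence? Every violation of Olson's bound arises in this way for some $t$, and the least such $t$ measures how far the bound remains in force. In this paper we find this least value for the high powers of every finite abelian group.

\section{The main result}

Write $n_{(p)}$ for the largest power of the prime $p$ dividing $n$. For a nontrivial finite abelian group $G$, let $q_p(G):=n_{(p)}$, where $n$ is the smallest invariant factor of $G$ that is not a power of $p$; if there is no such factor, let $q_p(G):=\infty$. Put
$$ q(G):=\max_p q_p(G). $$
Thus $q(G)=\infty$ if $G$ is a $p$-group, and otherwise $q(G)$ is a prime power. We have $q(G^m)=q(G)$ for all $m\ge1$. If $n$ has at least two prime divisors, then $q(C_n^r)$ is the largest prime power dividing $n$.

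Let $\Sigma(\beta)$ be the set of all subsequence sums of $\beta$, the empty sum included. Given group elements $g_1,\dotsc,g_k$, put
$$ \cF(\beta;g_1,\dotsc,g_k):=\Big\{I\subseteq[1,k]\colon -\sum_{i\in I}g_i\in\Sigma(\beta)\Big\}. $$
This family records which selections of the $g_i$ can be completed to a zero sum by terms of $\beta$. It always contains the empty set.

\begin{theorem}\label{t:main}
Let $G$ be a nontrivial finite abelian group, and let $q:=q(G)$.
\begin{itemize}
\item[(i)] If $\beta$ is obtained from a triangular sequence over $G$ by deleting $t<q$ terms, then for any $g_1,\dotsc,g_k\in G$ we have
$$ |\cF(\beta;g_1,\dotsc,g_k)|\ge2^{k-t}. $$
\item[(ii)] Suppose that $G$ is not a $p$-group, and let $\cF$ be any family of subsets of $[1,k]$ containing the empty set. For all sufficiently large $m$ there are a sequence $\beta$, obtained from a triangular sequence over $G^m$ by deleting $q$ terms, and elements $g_1,\dotsc,g_k\in G^m$ such that
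$$ \cF(\beta;g_1,\dotsc,g_k)=\cF. $$
\end{itemize}
\end{theorem}

Define the \emph{defect} of a sequence $\alpha$ to be the least $t$ such that $\alpha$ contains all but $t$ terms of some triangular sequence.

\begin{corollary}\label{c:dav}
Let $G$ be a nontrivial finite abelian group.
\begin{itemize}
\item[(i)] For every $m\ge1$, a zero-sum-free sequence over $G^m$ of defect less than $q(G)$ has length at most $\dd^*(G^m)$.
\item[(ii)] If $G$ is not a $p$-group, then there is $c=c(G)>0$ such that, for all sufficiently large $m$, some zero-sum-free sequence over $G^m$ of defect exactly $q(G)$ has length at least $\dd^*(G^m)+cm$.
\end{itemize}
\end{corollary}

In particular, if $n$ is not a prime power and $q$ is the largest prime power dividing $n$, then the conjecture of van Emde Boas and Kruyswijk holds, in all ranks, for sequences of defect at most $q-1$. At defect $q$ it fails by an unbounded amount. The same jump occurs in the complexity of recognizing zero-sum-free sequences.

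\begin{corollary}\label{c:np}
Fix a finite abelian group $G$ which is not a $p$-group. Consider the problem of deciding, given $m$ and a sequence over $G^m$ of length exceeding $\dd^*(G^m)$, whether the sequence has a nonempty zero-sum subsequence. For sequences of defect less than $q(G)$ the answer is always positive, while for sequences of defect at most $q(G)$ the problem is NP-complete.
\end{corollary}

\begin{remark}
For a $p$-group one can take $\beta$ empty and $t=\dd^*(G)$ in Theorem~\ref{t:main}(i). The theorem then reduces to Olson's, together with the usual lower bound for the number of zero-sum subsequences.
\end{remark}

\begin{remark}
Baayen's group lies on the threshold. We have $q(C_2^4\oplus C_6)=2$, and the zero-sum-free sequence of length $10$ over this group given in~\cite{Wa} contains a triangular sequence with two terms deleted.
\end{remark}

\begin{remark}
The inequality $\dd(G^m)\ge\dd^*(G^m)+cm$ itself follows from~\cite{GGWZ}, with a far better constant than ours. What is new in Corollary~\ref{c:dav}(ii) is that the defect stays bounded, and indeed equals the smallest possible value. Our results do not determine the growth rate of $\dd(C_n^r)$ in $r$, nor the least rank in which the conjecture fails.
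\end{remark}

\begin{remark}
Several ingredients have precedents. The use of binomial coefficients modulo $p$ in this subject goes back at least to Baker and Schmidt~\cite{BS}. Signed weights on zero-sum subsequences are central to the work of Pop, Rad, and \c{T}urca\c{s}~\cite{PRT}. A row which reacts only when two given terms are both selected appears in~\cite[Section~3]{GGWZ}, and Lemma~\ref{l:prod} starts from a row of this kind. The first assertion of Lemma~\ref{l:graph} is, for the graph of the cube, due to Monet~\cite[Proposition~6.1]{M}. The plan of turning a vanishing integer obstruction into a construction is modelled on the work of \"Ozaydin and of Mabillard and Wagner~\cite{MW} on the topological Tverberg problem.
\end{remark}

Here is the idea of the proof. We view a row as a gate in a nondeterministic circuit: once the terms outside the row and the rows below it are selected, the number of terms to be taken from the row is forced, but not their identity. For part~(i), we average over this choice with signed weights modulo $p$, in a way that does not raise the degree of any polynomial of degree less than $q$.

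For part~(ii), the main task is to compress $q+1$ bits into $q$ bits, so that only the zero vector is sent to zero. We show that the only obstacle is a certain signed count, and that it suffices to detect, with $q$ bits, events whose counts are coprime. These events are produced by a refinement operation. Their counts are coprime because the root $1$ of $T^n-1$ has multiplicity exactly $n_{(p)}$ in characteristic $p$.

Sections~\ref{s:not} and~\ref{s:basic} contain the notation and some standard facts. Circuits are introduced in Section~\ref{s:circ}, and the compression is carried out in Section~\ref{s:ref}. The theorem and its corollaries are proved in Section~\ref{s:proof}.

\section{Notation}\label{s:not}

Sequences are finite and unordered, repetitions are allowed, and concatenation is written as a product. The length of $\alpha$ is $|\alpha|$. We write $[a,b]$ for the set of integers from $a$ to $b$.

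For $y\in\{0,1\}^v$ we let $|y|:=y_1+\dotsb+y_v$, and for $S\subseteq[1,v]$ we let $y_S:=\prod_{i\in S}y_i$. Polynomials in variables taking the values $0$ and $1$ are always reduced to multilinear form; the reduction does not increase the degree. For any integer $a$, the number $\binom ad$ is the coefficient of $T^d$ in the power series $(1+T)^a$.

\section{Basic facts}\label{s:basic}

\begin{lemma}\label{l:count}
A nonzero multilinear polynomial of degree at most $t$ in $k$ variables over a field is nonzero at no fewer than $2^{k-t}$ points of $\{0,1\}^k$.
\end{lemma}

\begin{proof}
Choose a monomial of largest degree. However the variables outside this monomial are fixed, the resulting polynomial is nonzero, and so it is nonzero at some point of the cube.
\end{proof}

\begin{lemma}\label{l:binom}
Let $p$ be a prime and $n$ a positive integer.
\begin{itemize}
\item[(i)] If $0\le d<n_{(p)}$, then $\binom ad$ modulo $p$ depends only on $a$ modulo $n$. In particular, $\binom{n-1}d\equiv(-1)^d\pmod p$.
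\item[(ii)] If $\ell=c_1x_1+\dotsb+c_kx_k$ with $c_i\in\Z$, then $\binom\ell d$ agrees on $\{0,1\}^k$ with an integer polynomial of degree at most $d$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that $(1+T)^n\equiv1$ modulo $p$ and $T^{n_{(p)}}$. For (ii), take the coefficient of $T^d$ in the identity $(1+T)^\ell=\prod_i\big(1+x_i((1+T)^{c_i}-1)\big)$.
\end{proof}

We need the existence theorem for signed designs.

\begin{lemma}[Graver and Jurkat~\cite{GJ}, Wilson~\cite{Wi}]\label{l:design}
Let $0\le s\le j\le v-s$, and let $\lambda_0,\dotsc,\lambda_s$ be integers with $(v-d)\lambda_{d+1}=(j-d)\lambda_d$ for $0\le d<s$. Then the $j$-element subsets of $[1,v]$ can be given integer weights so that, for every $d\le s$, the subsets containing any given $d$-element set have total weight $\lambda_d$.
\end{lemma}

\begin{lemma}\label{l:slice}
Let $p$ be a prime, $n\ge2$, and $j\in[0,n-1]$. There is an $\F_p$-valued function $\mu$ on the set $\{y\in\{0,1\}^{n-1}\colon|y|=j\}$ such that
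$$ \sum_y\mu(y)\,y_S=(-1)^{|S|}\binom j{|S|} $$
for every $S\subseteq[1,n-1]$ with $|S|<n_{(p)}$.
\end{lemma}

\begin{proof}
Write $Q:=n_{(p)}$ and $v:=n-1$. By Lemma~\ref{l:binom}(i), for $d:=|S|<Q$ the required value equals $\binom jd/\binom vd$ in $\F_p$. If $j<Q$ or $v-j<Q$, then $p\nmid\binom vj$, and the constant function $\mu=1/\binom vj$ works. Otherwise apply Lemma~\ref{l:design} with $s:=Q-1$ and $\lambda_d:=L\binom jd/\binom vd$, where $L:=\prod_{d<Q}\binom vd$. Since $p\nmid L$, we can divide the weights by $L$ in $\F_p$.
\end{proof}

\begin{lemma}\label{l:graph}
Consider a finite connected bipartite graph with parts $V^+$ and $V^-$ of equal size, and for a set $E$ of vertices let $\chi(E):=|E\cap V^+|-|E\cap V^-|$. Let $\cD$ be a family of vertex sets which contains all edges and is closed under complements and disjoint unions.
\begin{itemize}
\item[(i)] If $E\in\cD$ and $\chi(E')=\chi(E)$, then $E'\in\cD$.
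\item[(ii)] If no prime divides all the numbers $\chi(E)$ with $E\in\cD$, then every set $E'$ with $\chi(E')=1$ is in $\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\cD$ is also closed under differences of nested sets. Associate with $E$ the symmetric difference $E\triangle V^-$, which has size $\chi(E)+|V^-|$. Transposing the two ends of an edge either leaves $E\triangle V^-$ unchanged, or has the effect of removing from $E$ an edge contained in it, or of adding to $E$ an edge disjoint from it. In all cases membership in $\cD$ is preserved. As the graph is connected, these transpositions generate all permutations of the vertices. This gives (i).

The set $N:=\{\chi(E)\colon E\in\cD\}$ is closed under negation, by taking complements. Suppose that $a,b\in N$ and $a\ge b\ge0$. Then $|V^+|\ge a$, and by (i) any nested subsets of $V^+$ of sizes $a$ and $b$ belong to $\cD$. Hence $a-b\in N$. The Euclidean algorithm now shows that $1\in N$, and (ii) follows from (i).
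\end{proof}

\section{Circuits and signals}\label{s:circ}

In this section and the next, $G$ is a fixed finite abelian group which is not a $p$-group, and $q:=q(G)$.

A \emph{circuit} starts with \emph{input} variables $x_1,\dotsc,x_k$ and is built by appending gates one at a time. A \emph{form} is an integer linear combination of the variables introduced so far, plus an integer constant. A \emph{gate} is specified by its \emph{modulus} $n$, which must be an invariant factor of $G$, and its \emph{argument} $\ell$, which is a form. It introduces new variables $y_1,\dotsc,y_{n-1}$, called its \emph{outputs}, and the congruence
\begin{equation}\label{e:gate}
  \ell+y_1+\dotsb+y_{n-1}\equiv0\pmod n.
\end{equation}
If the modulus is not mentioned, it is the exponent of $G$, which is at least $6$. A form is \emph{homogeneous} if its constant term is zero, and a circuit is homogeneous if all its arguments are.

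A \emph{state} is an assignment of the values $0$ and $1$ to all variables which satisfies all the congruences. When a gate is appended, every state extends, usually in many ways, and the extensions obey two rules:
\begin{itemize}
\item[(G0)] if $\ell\equiv0\pmod n$, then all outputs are $0$;
\item[(G1)] if $\ell\equiv j\pmod n$ with $j\in[1,n-1]$, then $y_1,\dotsc,y_j$ are not all $0$.
\end{itemize}
Indeed, in the second case exactly $j-1$ outputs vanish. In particular, if $\ell\in\{0,1\}$, then $y_1=\ell$.

An \emph{event} is a set of states. When gates are appended, we identify an event with the set of all extensions of its states. A \emph{bit} is a form whose value in every state is $0$ or $1$. A \emph{signal} of length $d$ for an event $E$ is a vector $z=(z_1,\dotsc,z_d)$ of bits which is nonzero in the states of $E$ and zero in all other states. We say that $E$ has \emph{width at most $d$} if it has a signal of length $d$ after suitable gates are appended. Signals can be lengthened by zero components. Also, any finite number of events of width at most $d$ have signals in a common extension of the circuit, as we can append the required gates one list after another.

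The next lemma multiplies a signal by a bit at the cost of a single additional component.

\begin{lemma}\label{l:prod}
Let $z$ be a signal of length $d$ for an event $E$, and let $s$ be a bit. By appending $2d$ gates one can obtain a signal of length $d+1$ for $E\cap\{s=1\}$. The new signal is homogeneous, and so are the new arguments if $z$ and $s$ are homogeneous.
\end{lemma}

\begin{proof}
Put $c_0:=0$. For $i=1,\dotsc,d$ in turn, append a gate with argument $z_i+s-c_{i-1}$ and call its first output $u_i$. Then append a gate with argument $z_i+s-u_i$ and call its first two outputs $w_i$ and $c_i$. We claim that in every state
\begin{equation}\label{e:carry}
  \max\{w_i,c_i\}=\max\{z_is,c_{i-1}\}.
\end{equation}
We argue by induction on $i$. The earlier instances of \eqref{e:carry} give $c_{i-1}\le s$, so there are three cases.

If $z_is=c_{i-1}=0$, then the first argument is $z_i+s\in\{0,1\}$. Hence $u_i=z_i+s$, the second argument is $0$, and $w_i=c_i=0$.

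If $c_{i-1}=1$, then $s=1$ and the first argument is $z_i$. Hence $u_i=z_i$, the second argument is $1$, and $w_i=1$.

If $z_i=s=1$ and $c_{i-1}=0$, then the second argument is $1$ or $2$, whatever the value of $u_i$. By (G1), the outputs $w_i$ and $c_i$ are not both zero.

This proves \eqref{e:carry}. It follows that $(w_1,\dotsc,w_d,c_d)$ is nonzero exactly when $z_is=1$ for some $i$.
\end{proof}

\begin{lemma}\label{l:closure}
Let $d\ge1$.
\begin{itemize}
\item[(i)] An event defined by prescribing the values of $d$ bits has width at most $d$.
\item[(ii)] The events of width at most $d$ are closed under complements and disjoint unions.
\item[(iii)] Let $n$ be an invariant factor of $G$, and let $\ell$ be a form whose least nonnegative residue modulo $n$ is at most $d$ in every state. Then each event $\{\ell\equiv j\pmod n\}$ has width at most $d$.
\end{itemize}
\end{lemma}

\begin{proof}
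If $s$ is a bit, then so is $1-s$. Thus in (i) we may assume that all prescribed values are $1$. The first bit is then a signal of length $1$, and we apply Lemma~\ref{l:prod} to each of the other bits.

If $z$ is a signal for $E$, then the complement of $E$ is $\{z_1=\dotsb=z_d=0\}$, to which (i) applies. If $z$ and $z'$ are signals of length $d$ for disjoint events, then in every state at least one of them vanishes, so $z+z'$ is a signal for the union. This proves (ii).

In (iii) we may assume that $0\le j\le d\le n-1$. Append two gates of modulus $n$, with arguments $j-\ell$ and $\ell-j$. Take the first $j$ outputs of the former and the first $d-j$ outputs of the latter. By (G0) and (G1), these $d$ bits form a signal for $\{\ell\not\equiv j\pmod n\}$, and it remains to use (ii).
\end{proof}

\section{The refinement operation}\label{s:ref}

Our goal in this section is the following statement.

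\begin{proposition}\label{p:compress}
There is a circuit with inputs $x_1,\dotsc,x_{q+1}$ in which the event $\{x\ne0\}$ has a signal of length $q$.
\end{proposition}

A \emph{signed partition} of a circuit is a finite connected graph whose vertices, called \emph{cells}, carry events and signs $\varepsilon(C)\in\{1,-1\}$, subject to these conditions:
\begin{itemize}
\item[(P1)] the events of the cells partition the set of states, and each of them has width at most $q+1$;
\item[(P2)] adjacent cells have opposite signs, and their union has width at most $q$;
\item[(P3)] the signs of all cells add up to zero.
\end{itemize}
We use the same letter for a cell and its event. Empty events are allowed, and such cells still count as separate vertices. The \emph{signed count} of a set of cells is the sum of their signs. A set of cells is \emph{narrow} if its union has width at most $q$. By Lemma~\ref{l:closure}(ii), the narrow sets satisfy the assumptions of Lemma~\ref{l:graph}, with the signed count in the role of $\chi$.

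We start from the circuit with $q+1$ inputs and no gates. Its \emph{initial partition} is the graph of the cube $\{0,1\}^{q+1}$, the point $x$ having sign $(-1)^{|x|}$. This is a signed partition by Lemma~\ref{l:closure}(i), as a point is defined by $q+1$ bits and an edge by $q$ bits.

Given a cell $C$ of a signed partition, we \emph{refine} it as follows. Append gates to obtain a signal $v$ of length $q+1$ for $C$, and replace $C$ by the cells
$$ C_a:=\{v=a\},\qquad \varepsilon(C_a):=(-1)^{|a|-1}\varepsilon(C), $$
where $a$ runs over the nonzero points of $\{0,1\}^{q+1}$. Join $C_a$ and $C_b$ if $a$ and $b$ differ in just one coordinate. Finally, with $a^*:=(1,0,\dotsc,0)$, join $C_{a^*}$ to all former neighbors of $C$.

\begin{lemma}\label{l:refine}
Refining a cell gives a signed partition. The new cells $C_a$ have union $C$ and signed count $\varepsilon(C)$.
\end{lemma}

\begin{proof}
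The second assertion holds because $v$ is a signal for $C$ and $\sum_{a\ne0}(-1)^{|a|-1}=1$. It implies (P3), and (P1) follows from Lemma~\ref{l:closure}(i). The cube with the origin removed is connected, and so the new graph is connected. The union of two adjacent new cells is defined by $q$ of the bits $v_i$, and hence has width at most $q$.

It remains to check (P2) for $C_{a^*}$ and a former neighbor $C'$ of $C$. The signs are opposite since $\varepsilon(C_{a^*})=\varepsilon(C)$. The event $C\setminus C_{a^*}$ is the disjoint union of the events $\{(v_2,\dotsc,v_{q+1})=b\}$ over all nonzero $b\in\{0,1\}^q$. It therefore has width at most $q$. Removing it from $C\cup C'$ leaves $C_{a^*}\cup C'$, which has width at most $q$ by Lemma~\ref{l:closure}(ii).
\end{proof}

Thus a set of cells can be carried along through any number of refinements, keeping both its union and its signed count. In particular, narrow sets remain narrow.

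\begin{lemma}\label{l:push}
Let $n>q$ be an invariant factor of $G$. Any signed partition can be transformed, by finitely many refinements, into one having narrow sets of cells with signed counts $b_1,\dotsc,b_q$ such that every prime $p$ dividing all the $b_j$ satisfies $n_{(p)}>q$.
\end{lemma}

\begin{proof}
We maintain a form $\ell$ and, for each cell $C$, an integer $h(C)$ such that $\ell=h(C)$ in all states of $C$. Initially $\ell=0$ and $h(C)=0$ for all cells. Whenever a cell $C$ is refined by means of a signal $v$, we add $v_1+\dotsb+v_{q+1}$ to $\ell$ and put $h(C_a):=h(C)+|a|$. The values on the other cells are unchanged, since $v$ vanishes there.

Consider the polynomial
$$ \Phi(T):=\sum_C\varepsilon(C)\,T^{h(C)}. $$
Initially $\Phi=0$ by (P3). Refining $C$ multiplies the corresponding summand by
$$ \sum_{a\ne0}(-1)^{|a|-1}T^{|a|}=1-(1-T)^{q+1}. $$
Consequently, $\Phi$ is always divisible by $(1-T)^{q+1}$ in $\Z[T]$.

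First refine one cell of positive sign. After that, keep refining cells with $0<h(C)<n$ as long as there are any. A refinement replaces a cell by finitely many cells whose values are larger, by at least $1$ and at most $q+1$. The process therefore stops, and at the end every value is either $0$ or in $[n,n+q]$. The cells of value $0$ are the original cells other than the one refined first, so their signed count is $-1$. Hence
$$ \Phi(T)=-1+T^n(b_0+b_1T+\dotsb+b_qT^q), $$
where $b_j$ is the signed count of the cells of value $n+j$.

Since $q<n$, the least nonnegative residue of $\ell$ modulo $n$ is always at most $q$, and for $j\in[1,q]$ the union of the cells of value $n+j$ is the event $\{\ell\equiv j\pmod n\}$. These sets of cells are narrow by Lemma~\ref{l:closure}(iii).

Suppose that a prime $p$ divides $b_1,\dotsc,b_q$. From $\Phi(1)=0$ we get $b_0\equiv1\pmod p$, and so $\Phi=T^n-1$ in $\F_p[T]$. The root $1$ of this polynomial has multiplicity $n_{(p)}$. Therefore $n_{(p)}\ge q+1$.
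\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compress}]
Start with the initial partition, and apply Lemma~\ref{l:push} successively for each invariant factor of $G$ exceeding $q$. We claim that no prime divides the signed counts of all narrow sets of the resulting partition.

Suppose that $p$ is such a prime. Since $q_p(G)\le q$, there is an invariant factor $n$ which is not a power of $p$ and satisfies $n_{(p)}\le q$. By Lemma~\ref{l:push} we cannot have $n>q$. Thus $n\le q$, and by Lemma~\ref{l:closure}(iii) the sets
$$ \{x\in\{0,1\}^{q+1}\colon|x|\equiv j\pmod n\},\qquad j\in[0,n-1], $$
are narrow in the initial partition. Their signed counts are the coefficients of the remainder of $(1-T)^{q+1}$ upon division by $T^n-1$. As they are all divisible by $p$, the polynomial $T^n-1$ divides $(1-T)^{q+1}$ in $\F_p[T]$. Then $1$ is a root of $T^n-1$ of multiplicity $n$, so $n=n_{(p)}$, a contradiction. This proves the claim.

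The cells descending from the point $x=0$ have signed count $1$. By Lemma~\ref{l:graph}(ii) they form a narrow set. Thus $\{x=0\}$ has width at most $q$, and so does its complement.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We begin with the range below the threshold.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $\tau$ be the triangular sequence from which $\beta$ is obtained. Let $e_1,\dotsc,e_r$ be the corresponding basis, and put $m_j:=\ord(e_j)$. Choose a prime $p$ with $q_p(G)=q$. Each $m_j$ is either a power of $p$ or divisible by $q$, and $t<q$. In both cases
\begin{equation}\label{e:small}
  \min\{t,m_j-1\}<(m_j)_{(p)}.
\end{equation}

Describe a subsequence of $\tau g_1\dotsb g_k$ by a vector $x\in\{0,1\}^k$, which selects the $g_i$, and vectors $y^{(j)}\in\{0,1\}^{m_j-1}$, which select the terms of the rows. The $e_j$-coordinate of its sum vanishes if and only if
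\begin{equation}\label{e:row}
  |y^{(j)}|\equiv\ell_j\pmod{m_j},
\end{equation}
where $\ell_j$ is an integer linear combination, without constant term, of the coordinates of $x,y^{(j+1)},\dotsc,y^{(r)}$.

Let $P_0$ be the product over $\F_p$ of the $t$ factors $1-y$, where $y$ runs over the variables of the deleted terms. Thus $P_0$ is nonzero exactly on the selections avoiding these terms. We define $P_1,\dotsc,P_r$ in turn. To obtain $P_j$, expand $P_{j-1}$ in the monomials $y^{(j)}_S$, with coefficients depending on the remaining variables, and replace each $y^{(j)}_S$ by
$$ (-1)^{|S|}\binom{\ell_j}{|S|}. $$
By Lemma~\ref{l:binom}(ii) and induction, $P_j$ is a polynomial of degree at most $t$ in $x,y^{(j+1)},\dotsc,y^{(r)}$. Since $\ell_j$ vanishes at the origin, we have $P_j(0)=P_{j-1}(0)=1$.

Fix values of $x,y^{(j+1)},\dotsc,y^{(r)}$, and let $a\in[0,m_j-1]$ be the residue of $\ell_j$. By \eqref{e:small}, every set $S$ occurring in the expansion has $|S|<(m_j)_{(p)}$. Lemmas~\ref{l:binom}(i) and~\ref{l:slice} therefore show that at the chosen point
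$$ P_j=\sum_{|y^{(j)}|=a}\mu(y^{(j)})\,P_{j-1} $$
for a suitable $\F_p$-valued function $\mu$. Consequently, if $P_j\ne0$ at this point, then some $y^{(j)}$ satisfies \eqref{e:row} and makes $P_{j-1}\ne0$.

By Lemma~\ref{l:count}, there are at least $2^{k-t}$ vectors $x$ with $P_r(x)\ne0$. For each of them we can choose $y^{(r)},\dotsc,y^{(1)}$, in this order, so that all congruences \eqref{e:row} hold and $P_0\ne0$. This gives a zero-sum selection avoiding the deleted terms. Hence the set $\{i\colon x_i=1\}$ belongs to $\cF(\beta;g_1,\dotsc,g_k)$.
\end{proof}

From now on $G$ is not a $p$-group. The circuit of Proposition~\ref{p:compress} uses constant terms, whereas a zero-sum condition is homogeneous. We remove the constants next. Subsets of $[1,k]$ are identified with their indicator vectors.

\begin{lemma}\label{l:hom}
For every $E\subseteq\{0,1\}^k\setminus\{0\}$ there is a homogeneous circuit with inputs $x_1,\dotsc,x_k$ in which the event $\{x\in E\}$ has a homogeneous signal of length $q$.
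\end{lemma}

\begin{proof}
Suppose first that a homogeneous circuit has a homogeneous bit $s$ and a homogeneous signal $w$ of length $q+1$ for an event contained in $\{s=1\}$. Append a copy of the circuit of Proposition~\ref{p:compress}, with $w$ substituted for its inputs, and with every constant term $c$, both in the arguments and in the signal, replaced by $cs$. In a state with $s=1$ the copy behaves as the original circuit. In a state with $s=0$ we have $w=0$; by (G0), the arguments and outputs of the new gates then vanish one after another, and the new signal is zero. We have thus \emph{shortened} $w$ to a homogeneous signal of length $q$ for the same event.

Signals of disjoint events can be added, so it is enough to treat the case $E=\{a\}$. Choose $i$ with $a_i=1$, and put $s:=x_i$. For $j\ne i$ define a bit $s_j$ as follows. If $a_j=1$, let $s_j:=x_j$. If $a_j=0$, let $s_j$ be the first output of a new gate with argument $s-x_j$. In the states with $s=1$, we have $s_j=1$ if and only if $x_j=a_j$.

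Start with the signal $(s,0,\dotsc,0)$ of length $q$. For each $j\ne i$, multiply the current signal by $s_j$ using Lemma~\ref{l:prod}, and then shorten it to length $q$. All events that occur are contained in $\{s=1\}$, and the last of them is $\{x=a\}$.
\end{proof}

\begin{lemma}\label{l:seq}
Suppose that a homogeneous circuit with $k$ inputs and $N$ gates has a homogeneous signal $z$ of length $q$ for the event $\{x\notin\cF\}$. Then for every $m\ge N+q$ there are $\beta$ and $g_1,\dotsc,g_k$ over $G^m$ as in Theorem~\ref{t:main}(ii).
\end{lemma}

\begin{proof}
Append $q$ gates with arguments $z_1,\dotsc,z_q$, and mark the first output of each. The marked variables equal $z_1,\dotsc,z_q$ in every state. Then append gates with argument $0$ until the moduli of all gates, with multiplicities, are the invariant factors of $G^m$. This is possible as $m\ge N+q$.

Number the gates in the reverse order of their creation, and identify $G^m$ with the direct sum of the groups $\Z/n\Z$ over their moduli $n$. Assign to each variable the vector of its coefficients in the congruences \eqref{e:gate}. By homogeneity, the states are exactly the zero-sum selections of these vectors.

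An output of gate number $j$ has coefficient $1$ in the $j$th congruence and does not occur in the congruences with larger numbers. The vectors of all outputs therefore form a triangular sequence. Let $\beta$ be obtained from it by deleting the vectors of the $q$ marked variables, and let $g_1,\dotsc,g_k$ be the vectors of the inputs.

A vector $x$ belongs to $\cF(\beta;g_1,\dotsc,g_k)$ if and only if it extends to a state in which all marked variables vanish, that is, to a state with $z=0$. Every $x$ extends to some state, and $z=0$ holds in that state if and only if $x\in\cF$.
\end{proof}

Theorem~\ref{t:main}(ii) follows by applying Lemma~\ref{l:hom} to the complement of $\cF$ and then using Lemma~\ref{l:seq}. This proves the theorem.

\begin{proof}[Proof of Corollary~\ref{c:dav}]
A sequence of defect $t$ over $G^m$ has the form $\beta g_1\dotsb g_k$, where $\beta$ is a triangular sequence with $t$ terms deleted. Its length is $\dd^*(G^m)-t+k$. Since $\beta$ is zero-sum-free, the whole sequence is zero-sum-free if and only if $\cF(\beta;g_1,\dotsc,g_k)=\{\varnothing\}$. If $t<q$, then Theorem~\ref{t:main}(i), applied to $G^m$, shows that this forces $k\le t$. This proves (i).

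For (ii), take the circuit given by Lemma~\ref{l:hom} for the set $\{0,1\}^{q+1}\setminus\{0\}$, and let $L\ge1$ be an upper bound for the number of its gates. Given $k\ge q$ homogeneous bits, feed $q+1$ of them into a copy of this circuit, feed the resulting signal and one more bit into a second copy, and so on. With $k-q$ copies we obtain a homogeneous signal of length $q$ for the event that the given bits are not all zero.

Apply this to $k:=q+\lfloor(m-q)/L\rfloor$ inputs, and use Lemma~\ref{l:seq} with $\cF=\{\varnothing\}$. We get a zero-sum-free sequence over $G^m$ of defect at most $q$ and length
$$ \dd^*(G^m)+\lfloor(m-q)/L\rfloor. $$
For $m\ge q+L$ its defect equals $q$, by (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:np}]
The first assertion restates Corollary~\ref{c:dav}(i), and the problem is clearly in NP. To prove hardness, take a 3-CNF formula in the variables $x_1,\dotsc,x_k$, adding unused variables if necessary so that $k\ge q$. Introduce one more input $s$. Consider the event $\{s=0,\ x_i=1\}$ for each $i$, and, for each clause, the event that $s=1$ and the clause is violated.

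Each of these events depends on at most four inputs and excludes the zero input. By Lemma~\ref{l:hom}, it has a homogeneous signal of length $q$ requiring a number of gates bounded in terms of $G$. Concatenate all these signals and reduce the result to length $q$ as in the previous proof. The final signal vanishes exactly when either all inputs are zero, or $s=1$ and $x$ satisfies the formula.

The circuit has size linear in that of the formula. Lemma~\ref{l:seq} converts it, in polynomial time, into a sequence over some $G^m$ of defect at most $q$ and length $\dd^*(G^m)-q+k+1>\dd^*(G^m)$. This sequence has a nonempty zero-sum subsequence if and only if the formula is satisfiable.
\end{proof}

\end{document}
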